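\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\gap}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Tiling intervals by arithmetic progressions]{Tiling intervals by arithmetic progressions: the generalized Langford problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $n\ge 2$. We prove that, for all large $k$, the interval $\{1,\ldots,nk\}$ can be partitioned into $n$-term arithmetic progressions with differences $1,2,\ldots,k$ if and only if $p$ divides $\lfloor k/p^i\rfloor$ for every prime power $p^i>1$ dividing $n$. A similar criterion holds for any $k$ distinct differences not exceeding $(1+\epsilon)k$. This solves the generalized Langford problem, posed in 1966, for every multiplicity and all large orders, and it answers Johnson's question on perfect rhythmic tilings. We also determine, for large $k$, the length $M_k(n)$ of the shortest interval containing disjoint $n$-term progressions with differences $1,\ldots,k$. It was known that $M_k(n)=(1+o(1))nk$; we show that $M_k(n)-nk$ is eventually periodic and at most $(n-1)^2$. Finally, the number of partitions, when nonzero, is $((c_n+o(1))k)^k$ for a constant $c_n>0$ given by a convex variational problem.
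\end{abstract}

\maketitle

\section{Introduction}

Write $[m]$ for the set of positive integers not exceeding $m$. Fix an integer $n\ge2$, and let
$$P(x,d)=\{x,x+d,\ldots,x+(n-1)d\}.$$
Given a finite set $D$ of positive integers, a \emph{$D$-tiling} of a set $X\subseteq\Z$ is a partition of $X$ into progressions $P(x_d,d)$, one for each $d\in D$. Following Alon, D\k{e}bski, Grytczuk and Przyby{\l}o \cite{ADGP}, let $M_k(n)$ be the least $m$ such that some subset of $[m]$ has a $[k]$-tiling. Clearly $M_k(n)\ge nk$. Those authors proved that $M_k(n)\le 3nk$ for large $k$ and conjectured that $M_k(n)=(1+o(1))nk$. The conjecture was confirmed by Mao, Wang, Wei and Yang \cite{MWWY}, who asked for an explicit error term and for the pairs $(n,k)$ with $M_k(n)=nk$.

Our main result solves the exact problem for large $k$. Call a finite set or multiset $D$ of positive integers \emph{admissible} if, for every prime $p$ and every $i\ge1$ with $p^i\mid n$, the number of multiples of $p^i$ in $D$ is divisible by $p$.

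\begin{theorem}\label{tmain}
For every $n\ge2$ there are $\epsilon>0$ and $k_0$ with the following property. If $k\ge k_0$ and $D$ is a $k$-element subset of $[(1+\epsilon)k]$, then $[nk]$ has a $D$-tiling if and only if $D$ is admissible. In particular, for all large $k$:
\begin{enumerate}
\item[(a)] $[nk]$ has a $[k]$-tiling if and only if $k\equiv0,1,\ldots,p-1\pmod{p^{\alpha+1}}$ for every prime power $p^\alpha$ in the factorization of $n$;
\item[(b)] $[nk]$ has a $\{2,\ldots,k+1\}$-tiling if and only if $k\equiv-1,0,\ldots,p-2\pmod{p^{\alpha+1}}$ for every prime power $p^\alpha$ in the factorization of $n$;
\item[(c)] $[nk]$ has a partition into $n$-term progressions with pairwise distinct differences.
\end{enumerate}
\end{theorem}

When the condition in (a) fails, only a bounded number of points must be left uncovered.

\begin{theorem}\label{tM}
For every $n\ge2$ there is a function $h_n$ of period $n^2$, with values in $\{0,\ldots,(n-1)^2\}$, such that $M_k(n)=nk+h_n(k)$ for all large $k$. It is given by the finite rule \eqref{eh} below. If $n$ is squarefree, then for all large $k$,
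$$M_k(n)=nk+(n-1)\max_{p\mid n}\big((-\lfloor k/p\rfloor)\bmod p\big),$$
where $p$ runs over primes and residues are taken in $\{0,\ldots,p-1\}$.
\end{theorem}

For example, for large $k$ the value of $M_k(3)$ is $3k$, $3k+4$ or $3k+2$ according as $k\bmod 9$ lies in $\{0,1,2\}$, $\{3,4,5\}$ or $\{6,7,8\}$.

We can also count the tilings.

\begin{theorem}\label{tcount}
For every $n\ge 2$ there is a constant $c_n>0$, given by \eqref{ec} below, with the following property. If $k\to\infty$ and $D$ is an admissible set with $|D|=k$ and $\max D=(1+o(1))k$, then the number of $D$-tilings of $[nk]$ is
$$\big((c_n+o(1))k\big)^k.$$
\end{theorem}

These questions go back to the 1950s. For $n=2$, the tilings in (a) are the sequences of Skolem \cite{Sk}, and O'Keefe \cite{OK} completed the determination of $M_k(2)$. The tilings in (b) are the sequences of Langford \cite{La}, whose existence was settled by Davies \cite{Da}. In 1966 Gillespie and Utz \cite{GU} posed the \emph{generalized Langford problem}: when can $n$ copies of each of $1,\ldots,k$ be arranged in a row so that consecutive copies of $i$ are separated by exactly $i$ entries? Such an arrangement is a tiling as in (b). The necessary congruences were found by Levine \cite{Le1,Le2} and by Roselle and Thomasson \cite{RT}. In the other direction, as far as we know, only individual examples were available for $n\ge3$. The partitions in (c) are Johnson's \emph{perfect rhythmic tilings} \cite{Jo}. Their existence for all large $k$ was a motivating question of \cite{ADGP}, and it was open already for $n=3$; see also \cite{HLZ,MWWY}.

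Theorem \ref{tcount} appears to be new even for $n=2$, where the earlier lower bounds known to us are exponential in $k$ \cite{Ab,DG}. It is an analogue of Simkin's theorem on the queens problem \cite{Si}. We will see that $c_2<4/\mathrm e^3$, so Knuth's rough estimate $(4k/\mathrm e^3)^{k+1/2}$ for the number of Langford sequences \cite{Kn} is too large by an exponential factor.

As in \cite{ADGP}, we view packings as matchings in a hypergraph. We start from a fractional tiling, which is a variant of the harmonic block construction of \cite{MWWY}, and show that it can be repaired after a small proportion of the vertices is deleted. We pass to an exact tiling by the absorbing method \cite{RRS}, using reachability \cite{LM}, lattices \cite{Ha,KM} and Montgomery's templates \cite{Mo}. These tools are mostly used in dense hypergraphs, whereas ours has only $O(k^2)$ edges. They apply because of one elementary move: sliding $P(x,d)$ to $P(x+d,d)$ exchanges the point $x$ for the point $x+nd$ and changes nothing else. This makes points that are congruent modulo $n$ interchangeable.

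Section \ref{stile} proves a general tiling theorem. Section \ref{sdiv} deduces Theorems \ref{tmain} and \ref{tM}, Section \ref{scount} proves Theorem \ref{tcount}, and Section \ref{send} collects remarks and problems. Everywhere $n$ is fixed and $k$ is large in terms of $n$. Implied constants depend only on $n$ unless we say otherwise.

\section{Tiling an almost full interval}\label{stile}

\subsection{Preliminaries}
Let $V=V_k$ consist of the \emph{points} $1,\ldots,nk$ and of $k$ further vertices $\gap1,\ldots,\gap k$, called \emph{gaps}. The \emph{edges} are the sets
$$e(x,d)=\{\gap d\}\cup P(x,d),\qquad d\in[k],\quad P(x,d)\subseteq[nk].$$
For $W\subseteq V$, let $E(W)$ be the set of edges contained in $W$. A \emph{matching} is a set of pairwise disjoint edges, and $W$ is \emph{tileable} if it is the union of a matching. The \emph{class} of $e(x,d)$ is the pair $(x,d)$ reduced modulo $n$. We will often use the following facts.
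\begin{enumerate}
\item[(H1)] Any two vertices lie in at most $n^2$ common edges.
\item[(H2)] Every vertex lies in at least $k/3$ and at most $nk$ edges.
\item[(H3)] Any set of at most $k/(5n^3)$ vertices is avoided by some edge of each class.
\end{enumerate}
For (H1), an edge is determined by two of its vertices and their places in it. For (H2), every point is the first or last term of an edge with any given $d\le k/2$, and $e(x,d)$ is an edge for all $x,d\in[k]$. The latter fact also gives at least $k^2/(4n^2)$ edges in each class, which implies (H3).

The \emph{type} of a vertex records whether it is a point or a gap, together with its residue modulo $n$. For $S\subseteq V$, let $\tau(S)\in\Z^{2n}$ count the vertices of each type in $S$. All edges of class $(a,b)$ have the same vector $\tau_{a,b}$. Let $\Lambda\subseteq\Z^{2n}$ be the group generated by these $n^2$ vectors; it does not depend on $k$. Call $S$ \emph{divisible} if $\tau(S)\in\Lambda$. Every tileable set is divisible, and in this section we prove a partial converse.

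\begin{theorem}\label{tgen}
There is $\epsilon_0=\epsilon_0(n)>0$ such that, for large $k$, every divisible set $W\subseteq V$ with $|V\setminus W|\le\epsilon_0k$ is tileable.
\end{theorem}

A real function on a set of vertices is \emph{balanced} if its sum over the points is $n$ times its sum over the gaps. A set $S$ is balanced if its indicator $\mathbf 1_S$ is. Divisible sets are balanced. For a real function $w$ on edges, put $\partial w(v)=\sum_{e\ni v}w(e)$. The function $\partial w$ is always balanced.

For distinct points $y\equiv z\pmod n$, define
$$I(y,z)=\{\gap{|z-y|/n}\}\cup\{y+i(z-y)/n:1\le i\le n-1\}.$$
The sliding move says that
\begin{equation}\label{eslide}
I(y,z)\cup\{y\}\quad\text{and}\quad I(y,z)\cup\{z\}\quad\text{are both edges.}
\end{equation}

Apart from textbook facts, we need only the following result.

\begin{lemma}[{Montgomery \cite[Lemma 10.7]{Mo}}]\label{ltemp}
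For every sufficiently large $m$ there is a bipartite graph of maximum degree at most $100$, with sides $X$ and $Y\sqcup Z$, where $|X|=3m$ and $|Y|=|Z|=2m$, such that for every $m$-element set $Z'\subseteq Z$ there is a perfect matching between $X$ and $Y\cup Z'$.
\end{lemma}

\subsection{Fractional tilings}

\begin{lemma}\label{lfrac}
There are $\epsilon_1>0$ and $K\ge1$, depending only on $n$, with the following property. If $|V\setminus W|\le\epsilon_1k$ and $\mu:W\to[1-\epsilon_1,1+\epsilon_1]$ is balanced, then there is $w:E(W)\to[0,K/k]$ with $\partial w=\mu$.
\end{lemma}

\begin{proof}
Write $\epsilon=\epsilon_1$. It will be chosen small, and implied constants in this proof do not depend on it. Put $\beta=1/(20n)$, and let $C$ be the set of points in $[k/4,nk-k/4]$. Call $e(x,d)$ \emph{central} if $P(x,d)\subseteq C$ and $\beta k\le d\le(1-\beta)k$.

\medskip\noindent{\bf Step 1: a fractional tiling of $V$.}
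Put $\pi_u=1/(u(u+1))$ for $1\le u<k$ and $\pi_k=1/k$. Then $\pi_u\ge k^{-2}$ and $\sum_{u\ge i}\pi_u=1/i$. For integers $0\le a<u\le k$ and $d=u-a$, the block of points $(na,nu]$ is the disjoint union of the $d$ progressions $P(x,d)$ with $na<x\le na+d$. For each such block, add the weight $\pi_u$ to each of the corresponding $d$ edges. Call the resulting function $w_0$.

The gap $\gap d$ receives total weight $d\sum_{u\ge d}\pi_u=1$. A point in $(n(i-1),ni]$ lies in the blocks with $a<i\le u$, so it receives $i\sum_{u\ge i}\pi_u=1$. Thus $\partial w_0=1$. Also $w_0(e(x,d))\le\sum_{u\ge d}\pi_u=1/d$.

The edge $e(x,d)$ gets one contribution for each multiple $na$ of $n$ between $\max\{0,x-d\}$ and $\min\{x-1,n(k-d)\}$. If the edge is central, the second number exceeds the first by
$$\min\{x-1,\ d-1,\ n(k-d),\ nk-x-(n-1)d\}\ge\beta k-1.$$
Therefore
\begin{equation}\label{ecentral}
w_0(e)\ge\frac{\beta}{2nk}\qquad\text{for every central edge }e.
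\end{equation}

\medskip\noindent{\bf Step 2: restricting to $W$.}
Give weight $(1-\epsilon)w_0(e)$ to each $e\in E(W)$ whose difference exceeds $\epsilon k$, and weight $0$ to all other edges. These weights are at most $1/(\epsilon k)$. The \emph{defect} of a weighting $w$ is the function $\mu-\partial w$ on $W$; it is always balanced. The discarded edges have total $w_0$-weight at most $2\epsilon k$, so the present defect $\Delta_1$ satisfies
$$0\le\Delta_1\le2,\qquad\sum_v\Delta_1(v)=O(\epsilon k).$$

\medskip\noindent{\bf Step 3: spreading the defect over $C$.}
For a point $y\in W$, consider the edges of $E(W)$ with difference in $(k/4,k/2]$ in which $y$ is the first term (if $y\le nk/2$) or the last term (otherwise). By (H1) there are at least $k/5$ of them, and all their points other than $y$ lie in $C$. Distribute additional weight $\Delta_1(y)$ equally among these edges, and do this for all $y$.

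By (H1), a vertex $v$ receives at most $5n^2k^{-1}\sum_y\Delta_1(y)=O(\epsilon)$ from the points $y\ne v$. Hence the new defect $\Delta_2$ is zero at points outside $C$, is $O(\epsilon)$ at points of $C$, and is $\Delta_1+O(\epsilon)$ at gaps. It is nonnegative at gaps $\gap d$ with $d\notin(k/4,k/2]$.

Next, every gap $\gap d\in W$ lies in at least $|C|-(n-1)k-n^2\epsilon k\ge k/5$ edges of $E(W)$ whose points are all in $C$. Distribute the weight $\Delta_2(\gap d)$ equally among them. This can decrease the weight of an edge only if the edge is central, and then only by $O(\epsilon/k)$. Since $\sum_d|\Delta_2(\gap d)|=O(\epsilon k)$, the defect at each point changes by $O(\epsilon)$. The new defect $\Delta_3$ is therefore supported on $C\cap W$ and is $O(\epsilon)$ everywhere. Its sum is zero, as it is balanced. In this step each weight has increased by at most $O(1/k)$.

\medskip\noindent{\bf Step 4: removing the defect by sliding.}
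Let $Q$ be the set of multiples $d$ of $n$ in $(k/4,k/2]$ with $\gap d\in W$. Then $|Q|\ge k/(5n)$. Fix $y\in C\cap W$ and $d\in Q$. Consider the integers $x\equiv y\pmod n$ such that $P(x,d)\subseteq C$ and $|z-y|\ge n\beta k$ for all $z\in P(x,d)$. There are at least $k/2-2-n(2\beta k+1)\ge k/3$ of them. For each one, form the signed sum of edges
$$\gamma(y,d,x)=e(x,d)+\sum_{z\in P(x,d)}\Big(\big(I(y,z)\cup\{y\}\big)-\big(I(y,z)\cup\{z\}\big)\Big).$$
All edges occurring here are central, and
$$\partial\gamma(y,d,x)=n\mathbf 1_{\{y\}}+\mathbf 1_{\{\gap d\}}.$$
A given vertex other than $y$ and $\gap d$ occurs in these edges for only $O(1)$ values of $x$. So the set $X(y,d)$ of those $x$ for which all the edges lie in $E(W)$ has size at least $k/4$. Add to the current weighting the function
$$\sum_{y\in C\cap W}\ \sum_{d\in Q}\ \sum_{x\in X(y,d)}\frac{\Delta_3(y)}{n|Q||X(y,d)|}\,\gamma(y,d,x).$$
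Its image under $\partial$ is $\Delta_3$, because $\sum_y\Delta_3(y)=0$. So the defect is now zero.

Each coefficient in this sum is $O(\epsilon/k^2)$, and a given edge occurs $O(k)$ times. Indeed, if it occurs as $e(x,d)$, only $y$ remains to be chosen. Otherwise it determines $(y,z)$ up to four possibilities, and for each $d$ there are at most $n$ choices of $x$. Thus this step changes only central edges, each by $O(\epsilon/k)$.

By \eqref{ecentral}, all final weights are nonnegative if $\epsilon<\beta$ is small enough. They are at most $1/(\epsilon k)+O(1/k)$, as required.
\end{proof}

\subsection{Almost perfect matchings}
From now on put $\rho=(\ln k)^{-2}$. The next lemma is a weighted counting version of the theorem of Frankl and R\"odl \cite{FR}. Results of this kind are well known (see, e.g., \cite{GJKKL}). We include the usual random greedy argument to obtain the exact form we need.

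\begin{lemma}\label{lgreedy}
Let $W\subseteq V$ have size $(n+1)\ell$, where $\ell\ge k/2$ is an integer. Suppose that $w:E(W)\to\R$ satisfies $0\le w=O(1/k)$ and $\partial w=1$ on $W$. Put $m=\lceil(1-\rho^{n+3})\ell\rceil$. Then
$$\sum_M\prod_{e\in M}w(e)\ge\exp(-n\ell-o(k)),$$
where $M$ runs over the matchings of size $m$ in $E(W)$. In particular, such a matching exists.
\end{lemma}

\begin{proof}
Let $W_0=W$. Obtain $W_{i+1}$ from $W_i$ by removing the vertices of an edge of $E(W_i)$, chosen with probability proportional to $w$. For $i\le m$, put $p_i=1-i/\ell\ge\rho^{n+3}/2$, and for every $v\in W$ put
$$Y_i(v)=p_i^{-n}\sum_{e\ni v,\ e\setminus\{v\}\subseteq W_i}w(e).$$
Thus $Y_0(v)=1$. Suppose that at some time $i<m$ we have
\begin{equation}\label{eY}
|Y_i(v)-1|\le\eta_i\quad\text{for all }v\in W,
\end{equation}
where $k^{-1/3}\le\eta_i\le1/2$. Summing over $v\in W_i$ shows that $E(W_i)$ has total weight $(1\pm\eta_i)\ell p_i^{n+1}$. By (H1), a given set of $n$ vertices of $W_i$ meets the next edge with probability
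$$\frac{(1\pm\eta_i)np_i^n+O(1/k)}{(1\pm\eta_i)\ell p_i^{n+1}}=(1+O(\eta_i))\frac n{\ell p_i}.$$
Also $(p_{i+1}/p_i)^n=1-(1+O(\eta_i))n/(\ell p_i)$. Hence the conditional expectation of $Y_{i+1}(v)-Y_i(v)$ has absolute value at most $B\eta_i/(\ell p_i)$, for a constant $B$. Moreover, $|Y_{i+1}(v)-Y_i(v)|\le k^{-1+o(1)}$ by (H1).

Now set $\eta_0=k^{-1/3}$ and $\eta_{i+1}=\eta_i+B\eta_i/(\ell p_i)$, so that $\eta_m\le k^{-1/3}p_m^{-B}=o(1)$. Stop the process at time $m$, or earlier if \eqref{eY} fails. Subtracting the conditional expectations of the increments turns each $Y_i(v)-1$ into a martingale. By Azuma's inequality, with probability $1-\exp(-k^{1/3-o(1)})$ all these martingales remain at most $\eta_0$ in absolute value. On that event, \eqref{eY} holds for all $i\le m$ by induction.

So with probability at least $1/2$ the process makes $m$ steps while \eqref{eY} holds. A given matching $M$ arises in this way with probability at most
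$$m!\prod_{e\in M}w(e)\Big/\prod_{i<m}(1-\eta_i)\ell p_i^{n+1}.$$
The lemma follows, since $\ell^m/m!=\exp(\ell+o(k))$ and $\prod_{i<m}p_i=\exp(-\ell+o(k))$.
\end{proof}

\subsection{The absorbing set}

\begin{lemma}\label{llink}
There is $c=c(n)>0$ with the following property. Let $T,F\subseteq V$, where $\tau(T)$ is one of the vectors $\tau_{a,b}$ and $|F|\le ck$. Then there is a set $A_T$ of size $O(1)$, disjoint from $F\cup T$, such that both $A_T$ and $A_T\cup T$ are tileable.
\end{lemma}

\begin{proof}
A \emph{link} for distinct vertices $v,v'$ is a set $S\subseteq V\setminus\{v,v'\}$ such that $S\cup\{v\}$ and $S\cup\{v'\}$ are both tileable. We first show that any two vertices of the same type have a link of size $O(1)$ avoiding any prescribed set whose size is a sufficiently small multiple of $k$.

For two points $y\equiv y'\pmod n$, there are $k-2$ other points $z$ in their residue class. Consider the equations
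$$y+i(z-y)/n=y'+i'(z-y')/n,\qquad 0\le i,i'<n.$$
Each has no solution $z$ if $i=i'$ and at most one otherwise. The equation $|z-y|=|z-y'|$ also has at most one solution. Each forbidden vertex belongs to $S=I(y,z)\cup\{z\}\cup I(y',z)$ for $O(1)$ values of $z$. So we can choose $z$ such that this union is disjoint and avoids $y$, $y'$ and the forbidden set. By \eqref{eslide}, $S$ is a link.

For two gaps $\gap d,\gap{d'}$ with $d\equiv d'\pmod n$, choose multiples $x,x'\in[k]$ of $n$ such that $P(x,d)$ and $P(x',d')$ avoid each other and the forbidden set. For $0\le j<n$, choose a link $S_j$ for $x+jd$ and $x'+jd'$, using new vertices each time. Then $S=P(x,d)\cup P(x',d')\cup\bigcup_jS_j$ is a link. Indeed, $S\cup\{\gap d\}$ splits into $e(x,d)$ and the sets $S_j\cup\{x'+jd'\}$, and symmetrically for $\gap{d'}$.

Finally, use (H3) to choose an edge $e$ disjoint from $F\cup T$ with $\tau(e)=\tau(T)$. Fix a type-preserving bijection $v\mapsto v'$ from $T$ to $e$, and choose pairwise disjoint links $S_v$ for the pairs $v,v'$, avoiding $F\cup T\cup e$. Put $A_T=e\cup\bigcup_vS_v$. This set splits into the sets $S_v\cup\{v'\}$, while $A_T\cup T$ splits into $e$ and the sets $S_v\cup\{v\}$.
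\end{proof}

\begin{lemma}\label{labs}
There is $\epsilon_2=\epsilon_2(n)>0$ with the following property. If $|V\setminus W|\le\epsilon_2k$, then there is a set $A\subseteq W$ of size $O(\rho k)$ such that $A\cup L$ is tileable for every divisible $L\subseteq W\setminus A$ with $|L|\le\rho^{n+2}k$. In particular, $A$ is tileable.
\end{lemma}

\begin{proof}
We first move the problem from $L$ into a fixed reservoir, and then absorb what is left of the reservoir.

\medskip\noindent{\bf Step 1: the reservoir.}
Let $\epsilon_2$ be small. By (H1) and (H2), each $v\in W$ lies in $\Omega(k)$ edges of $E(W)$ that are pairwise disjoint outside $v$. By (H3), $E(W)$ contains $\Omega(k)$ pairwise disjoint edges of each class. Select each vertex of $W$ independently with probability $\rho$. By Chernoff's inequality, some outcome $R$ satisfies the following:
\begin{enumerate}
\item[(i)] $|R|=\Theta(\rho k)$;
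\item[(ii)] each $v\in W$ lies in $\Omega(\rho^nk)$ edges of $E(R\cup\{v\})$ that are pairwise disjoint outside $v$;
\item[(iii)] $E(R)$ contains $\Omega(\rho^{n+1}k)$ pairwise disjoint edges of each class.
\end{enumerate}

Fixing a basis of $\Lambda$ shows that every $\lambda\in\Lambda$ is an integer combination of the $\tau_{a,b}$ with coefficients at most $\kappa\|\lambda\|_1$ in absolute value, where $\kappa=\kappa(n)$. Put $s=\lceil(\kappa+1)\rho^{n+2}k\rceil$ and $\sigma=\sum_{a,b}\tau_{a,b}$. All coordinates $\sigma_t$ of $\sigma$ are positive.

Let $L\subseteq W\setminus R$ be divisible, with $|L|\le\rho^{n+2}k$. Write $\tau(L)=\sum\lambda_{a,b}\tau_{a,b}$ with $|\lambda_{a,b}|\le\kappa|L|$, so that $s+\lambda_{a,b}\ge|L|$. Using (ii), cover $L$ greedily by $|L|$ disjoint edges, each having $n$ vertices in $R$. Using (iii), extend this matching by edges inside $R$ until it has exactly $s+\lambda_{a,b}$ edges of each class $(a,b)$. Both operations succeed because only $O(\rho^{n+2}k)$ vertices are used. The set $R'$ of unused vertices of $R$ satisfies
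\begin{equation}\label{eR}
\tau(R')=\tau(R)-s\sigma.
\end{equation}
The right side does not depend on $L$. Denote its coordinates by $r_t$. If $R_t$ is the set of vertices of type $t$ in $R$, then $0\le r_t\le|R_t|$.

\medskip\noindent{\bf Step 2: the templates.}
For each type $t$, take the graph of Lemma \ref{ltemp} with $m=m_t=\sigma_t|R|$ and parts $X_t,Y_t,Z_t$. Identify $|R_t|$ vertices of $Z_t$ with the elements of $R_t$. Identify $m_t-r_t$ further vertices of $Z_t$, and all vertices of $Y_t$, with distinct vertices of type $t$ in $W\setminus R$. Delete the rest of $Z_t$. Let $U$ be the set of all vertices of $W\setminus R$ used here, and let $X$ be the disjoint union of the sets $X_t$. For every $R'\subseteq R$ satisfying \eqref{eR}, the union of the templates has a perfect matching between $X$ and $U\cup R'$.

Assign type $t$ to the elements of $X_t$. Then $X$ has type vector $3|R|\sigma$, so it can be split into groups of size $n+1$, each with one of the type vectors $\tau_{a,b}$. Let $\mathcal T$ be the family of all sets obtained from a group by choosing distinct template neighbors for its members. Then $|\mathcal T|\le100^{n+1}|X|=O(\rho k)$. Apply Lemma \ref{llink} repeatedly to obtain pairwise disjoint sets $A_T\subseteq W\setminus(R\cup U)$ for $T\in\mathcal T$, and put
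$$A=R\cup U\cup\bigcup_{T\in\mathcal T}A_T.$$

Given $L$ as in the statement, Step 1 tiles $L\cup(R\setminus R')$ for some $R'$ satisfying \eqref{eR}. The template matching partitions $U\cup R'$ into members of $\mathcal T$. We tile $A_T\cup T$ for these members and $A_T$ for all others. Together this tiles $A\cup L$.
\end{proof}

\subsection{Proof of Theorem \ref{tgen}}\label{sproof}
Put $\epsilon_0=\min\{\epsilon_1/2,\epsilon_2\}$, and take $A$ from Lemma \ref{labs}. The set $W'=W\setminus A$ is divisible, and hence balanced. By Lemma \ref{lfrac} with $\mu=1$ and Lemma \ref{lgreedy}, some matching in $E(W')$ leaves uncovered a set $L\subseteq W'$ of size at most $(n+1)\rho^{n+3}k\le\rho^{n+2}k$. The set $L$ is divisible, so $A\cup L$ is tileable. Hence so is $W$. \hfill$\Box$

\section{Divisibility and the value of $M_k(n)$; Proofs of Theorems \ref{tmain} and \ref{tM}}\label{sdiv}

\subsection{Preliminaries}
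Write vectors in $\Z^{2n}$ as pairs of functions on $\Z_n$, the first for points and the second for gaps. Let $\delta_d$ be the indicator of the residue of $d$. Then $\tau_{a,d}=(\chi_{a,d},\delta_d)$, where, with $g=\gcd(d,n)$,
$$\chi_{a,d}(r)=\begin{cases}g&\text{if }r\equiv a\pmod g,\\0&\text{otherwise.}\end{cases}$$
Call $c:\Z_n\to\Z$ a \emph{profile} of a multiset $D$ if $(c,\sum_{d\in D}\delta_d)\in\Lambda$. If $X$ has a $D$-tiling, then the function counting the elements of $X$ in each residue class is a profile of $D$.

\begin{lemma}\label{ladm}
The constant function $|D|$ is a profile of $D$ if and only if $D$ is admissible.
\end{lemma}

\begin{proof}
Let $\nu(p^i)$ be the number of multiples of $p^i$ in $D$. Suppose first that $(|D|,\sum_d\delta_d)=\sum\lambda_{a,b}\tau_{a,b}$ with integers $\lambda_{a,b}$, where $0\le a,b<n$. Let $p^i\mid n$ with $i\ge1$, and let $\zeta$ be a primitive $p^i$-th root of unity. The sum $\sum_r\chi_{a,b}(r)\zeta^r=\sum_{j<n}\zeta^{a+jb}$ equals $n\zeta^a$ if $p^i\mid b$ and is zero otherwise. Since $\sum_r\zeta^r=0$, the integer polynomial
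$$\sum_{b:\,p^i\mid b}\ \sum_a\lambda_{a,b}z^a$$
vanishes at $\zeta$. It is therefore divisible by the $p^i$-th cyclotomic polynomial. Evaluating at $z=1$ gives $p\mid\nu(p^i)$.

For the converse, let $\omega(d)$ be the image of $(1,\delta_d)$ in $\Z^{2n}/\Lambda$. We must show that $\sum_{d\in D}\omega(d)=0$. For every $a$, the element $\omega(d)$ is also the image of $(1-\chi_{a,d},0)$. Hence $\omega(d)=\omega(\gcd(d,n))$ and $\omega(1)=0$. If $p$ is prime and $gp\mid n$, then $\sum_{j=0}^{p-1}\chi_{jg,gp}=p\chi_{0,g}$, so
$$p\big(\omega(gp)-\omega(g)\big)=0.$$
If $p\ne q$ are primes and $gpq\mid n$, it follows that $\omega(gpq)-\omega(gp)-\omega(gq)+\omega(g)$ is annihilated by both $p$ and $q$, and so is zero. Thus $\omega(gp)-\omega(g)$ does not change when prime factors other than $p$ are removed from $g$. Multiplying in one prime at a time, we obtain
$$\omega(d)=\sum_{p^i\mid\gcd(d,n)}\big(\omega(p^i)-\omega(p^{i-1})\big),$$
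where the sum is over prime powers greater than $1$. Therefore
$$\sum_{d\in D}\omega(d)=\sum_{p^i\mid n}\nu(p^i)\big(\omega(p^i)-\omega(p^{i-1})\big),$$
and every term vanishes when $D$ is admissible.
\end{proof}

\subsection{Proof of Theorem \ref{tmain}}
Necessity follows from Lemma \ref{ladm}. If $D$ is admissible, the same lemma shows that the points of $[nk]$, together with the gaps $\gap d$ for $d\in D$, form a divisible subset of $V_{\lfloor(1+\epsilon)k\rfloor}$. This subset misses at most $(n+1)\epsilon k$ vertices, so Theorem \ref{tgen} applies with $\epsilon=\epsilon_0/(n+1)$.

The set $[k]$ is admissible exactly when $p\mid\lfloor k/p^i\rfloor$ for $1\le i\le\alpha$ and each $p^\alpha$ in the factorization of $n$. This says that the base-$p$ digits of $k$ in places $1,\ldots,\alpha$ vanish, which gives (a). The set $\{2,\ldots,k+1\}$ is admissible exactly when $[k+1]$ is, which gives (b). For (c), let $k'=n^2\lfloor k/n^2\rfloor$ and take
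$$D=[k']\cup\{k'+1+jn:0\le j<k-k'\}\subseteq[k+n^3].$$
This set is admissible, because $[k']$ is admissible and the other elements are coprime to $n$. \hfill$\Box$

\subsection{Proof of Theorem \ref{tM}}
Let $u_N(r)$ be the number of elements of $[N]$ congruent to $r$ modulo $n$, and define
\begin{equation}\label{eh}
h_n(k)=\min\{h\ge0:\ [k]\text{ has a profile }c\text{ with }c\le u_{nk+h}\}.
\end{equation}
Here $u_{nk+h}-c$ is a nonnegative integer function with sum $h$. So each value of $h$ can be checked by finitely many tests of membership in $\Lambda$.

Any $n^2$ consecutive positive integers form an admissible set. By Lemma \ref{ladm}, $c$ is therefore a profile of $[k]$ if and only if $c+n^2$ is a profile of $[k+n^2]$. Hence $h_n$ has period $n^2$.

Next we bound $h_n$. For each $p^\alpha$ in the factorization of $n$, put $t_{p,\alpha+1}=0$. For $i=\alpha,\ldots,1$, let $t_{p,i}$ be the least integer that is at least $t_{p,i+1}$ and is congruent to $-\lfloor k/p^i\rfloor$ modulo $p$. Put $T=\max_pt_{p,1}$. Since $\alpha(p-1)\le p^\alpha-1$, we have $T\le n-1$. For $j\in[T]$, let $g_j$ be the divisor of $n$ such that $p^i\mid g_j$ exactly when $j\le t_{p,i}$. Adding $g_1,\ldots,g_T$ to $[k]$ gives an admissible multiset, so
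$$c=k+T-\sum_{j=1}^T\chi_{1-j,g_j}$$
is a profile of $[k]$. It is at most $k+T$ everywhere, and at most $k+T-1$ at the $T$ residues $0,-1,\ldots,1-T$. Thus $c\le u_{n(k+T)-T}$, and
\begin{equation}\label{eT}
h_n(k)\le(n-1)T\le(n-1)^2.
\end{equation}

Every packing yields a profile, so $M_k(n)\ge N$, where $N=nk+h_n(k)$. Conversely, take a profile $c\le u_N$ and delete $u_N(r)-c(r)$ points from each residue class $r$ of $[N]$. The remaining points, with the gaps $\gap1,\ldots,\gap k$, form a divisible subset of $V_{k+n}$ that misses $O(1)$ vertices. By Theorem \ref{tgen}, $M_k(n)=N$ for large $k$.

Finally, let $p$ be a prime dividing $n$, and write $\lfloor k/p\rfloor=p\ell-t$ with $0\le t<p$. We claim that $M_k(n)\ge nk+(n-1)t$. A progression whose difference is divisible by $p$ lies in one residue class modulo $p$. Any other progression has $n/p$ terms in each class. If, in some packing, the class $r$ contains $a_r$ progressions of the first kind, then the number of covered points in this class is
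$$\frac np(k+t)+n(a_r-\ell).$$
An interval $[m]$ with $m<n(k+t)-t$ has at most $n(k+t)/p$ points in every class, and fewer in at least $t+1$ classes. A packing into it would have $a_r\le\ell$ for all $r$, with at least $t+1$ strict inequalities. This contradicts $\sum_ra_r=p\ell-t$ and proves the claim. For squarefree $n$, the largest such $t$ equals $T$, so the claim and \eqref{eT} give the stated formula. \hfill$\Box$

\section{The number of tilings; Proof of Theorem \ref{tcount}}\label{scount}

\subsection{Preliminaries}
Let $\Omega=\{(s,t):0\le t\le1,\ 0\le s\le n-(n-1)t\}$. The edge $e(x,d)$ corresponds to $(x/k,d/k)\in\Omega$. For bounded measurable $f:[0,n]\to\R$ and $g:[0,1]\to\R$, put
$$G_{f,g}(s,t)=g(t)+\sum_{j=0}^{n-1}f(s+jt),\qquad J(f,g)=\iint_\Omega\exp(G_{f,g})-\int_0^nf-\int_0^1g.$$
Define
\begin{equation}\label{ec}
J^*=\inf_{f,g}J(f,g),\qquad c_n=\exp(J^*-n-1).
\end{equation}
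By dominated convergence, the infimum is the same over continuous $f$ and $g$.

As in the proof of Theorem \ref{tmain}, the pair $([nk],D)$ gives a divisible subset of $V_{\max D}$. After renaming the parameters, it suffices to prove the following. Let $W\subseteq V_k$ be divisible, with $k_1=k-o(k)$ gaps, and let $\Phi$ be the number of matchings with union $W$. Then $J^*$ is finite and
\begin{equation}\label{ePhi}
\ln\Phi=k_1\ln k+(J^*-n-1+o(1))k.
\end{equation}

For a function $\phi$ on vertices and a set $S$, write $\phi(S)=\sum_{v\in S}\phi(v)$. We first find a fractional tiling of product form.

\begin{lemma}\label{lpot}
If $W'\subseteq V$ is balanced and $|V\setminus W'|=o(k)$, then there is $\phi:W'\to\R$ with $\|\phi\|_\infty=O(1)$ such that the function $w(e)=k^{-1}\exp\phi(e)$ on $E(W')$ satisfies $\partial w=1$.
\end{lemma}

\begin{proof}
We minimize
$$\Psi(\phi)=\frac1k\sum_{e\in E(W')}\exp\phi(e)-\phi(W').$$
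Let $\xi$ equal $1$ on points and $-n$ on gaps. Adding a multiple of $\xi$ does not change $\Psi$. So we may restrict to the closed set of those $\phi$ with $\|\phi\|_1\le\|\phi+\lambda\xi\|_1$ for all real $\lambda$. For such $\phi$, the duality of $\ell^1$ and $\ell^\infty$ gives $\psi:W'\to[-1,1]$, orthogonal to $\xi$, with $\sum_v\psi(v)\phi(v)=\|\phi\|_1$. The function $\mu=1+\epsilon_1\psi$ is balanced, so Lemma \ref{lfrac} gives $w':E(W')\to[0,K/k]$ with $\partial w'=\mu$.

We have $\exp z\ge u(z-\ln K)$ whenever $0\le u\le K$. Taking $u=kw'(e)$ and $z=\phi(e)$, and summing over $e$, we get
$$\Psi(\phi)\ge\sum_v\mu(v)\phi(v)-O(k)-\phi(W')=\epsilon_1\|\phi\|_1-O(k).$$
Since $\Psi(0)=O(k)$, the minimum is attained at some $\phi$ with $\|\phi\|_1=O(k)$. The vanishing of the partial derivatives says that $\partial w=1$, that is,
\begin{equation}\label{efix}
\exp(-\phi(v))=\frac1k\sum_{e\in E(W'),\,e\ni v}\exp\phi(e\setminus\{v\}).
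\end{equation}
This sum has between $k/4$ and $nk$ terms. By (H1), the average of $|\phi(e\setminus\{v\})|$ over them is at most $4n^2\|\phi\|_1/k=O(1)$. Jensen's inequality now bounds $\phi$ from above by a constant. Inserting that bound in \eqref{efix} bounds $\phi$ from below.
\end{proof}

\subsection{The lower bound in Theorem \ref{tcount}}
Take $A$ from Lemma \ref{labs}, and apply Lemma \ref{lpot} to $W'=W\setminus A$. Then apply Lemma \ref{lgreedy} to the resulting $w$. Here $\ell$ and $m$ are both $k_1-O(\rho k)$, so $m\ln k=k_1\ln k-o(k)$.

Since $\phi$ is bounded, every matching $M$ of size $m$ in $E(W')$ satisfies
$$\prod_{e\in M}w(e)=k^{-m}\exp(\phi(W')+o(k)).$$
Hence there are at least $k^m\exp(-\phi(W')-nk-o(k))$ such matchings. As in Section \ref{sproof}, each extends to a matching with union $W$. Each extension contains at most $\binom{k_1}{m}=\exp(o(k))$ of them. Since $\Psi(\phi)=\ell-\phi(W')$, we obtain
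\begin{equation}\label{elow}
\ln\Phi\ge k_1\ln k+\Psi(\phi)-(n+1)k-o(k),\qquad\text{where }\Psi(\phi)=O(k).
\end{equation}

It remains to show that $\liminf\Psi(\phi)/k\ge J^*$. Extend $\phi$ by zero to $V$, and consider the uniformly bounded step functions
$$f_k(s)=\phi(\lceil ks\rceil),\qquad g_k(t)=\phi(\gap{\lceil kt\rceil}).$$
Pass to a subsequence that realizes the lower limit and along which $f_k\to f$ and $g_k\to g$ in the weak-$*$ topology of $L^\infty$. Then $\phi(W')/k\to\int f+\int g$. Put $G=G_{f,g}$. For every continuous $u$ on $\Omega$,
\begin{equation}\label{eweak}
\frac1{k^2}\sum_{e(x,d)\in E(V)}u(x/k,d/k)\,\phi(e(x,d))\longrightarrow\iint_\Omega uG.
\end{equation}
To see this, consider the contribution of the $j$-th terms of the progressions, and sum first with $x+jd$ fixed. The result is the integral of $f_k$ against a step function whose values are Riemann sums. These step functions converge boundedly and almost everywhere, hence in $L^1$, to $s\mapsto\int u(s-jt,t)\,dt$, where $u=0$ outside $\Omega$. The contribution therefore tends to $\iint_\Omega u(s,t)f(s+jt)$. The gaps are treated in the same way.

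Now let $U$ be continuous on $\Omega$. Apply the inequality $\exp z\ge(1+z-U)\exp U$ at $(x/k,d/k)$ with $z=\phi(e(x,d))$. Only $o(k^2)$ edges lie outside $E(W')$, so \eqref{eweak} gives
$$\liminf\frac1{k^2}\sum_{e\in E(W')}\exp\phi(e)\ge\iint_\Omega(1+G-U)\exp U.$$
Letting $U\to G$ boundedly and almost everywhere turns the right side into $\iint_\Omega\exp G$. Thus $\liminf\Psi(\phi)/k\ge J(f,g)\ge J^*$.

\subsection{The upper bound in Theorem \ref{tcount}}
We use a weighted form of the random ordering argument behind the entropy bounds in \cite{Lu,Si}. Fix continuous $f$ and $g$; implied constants may now depend on them. For $e=e(x,d)\in E(W)$, put $q(e)=k^{-1}\exp G_{f,g}(x/k,d/k)$. Uniformly over matchings $M$ with union $W$,
\begin{equation}\label{eq}
q(M):=\prod_{e\in M}q(e)=k^{-k_1}\exp\Big(k\int f+k\int g+o(k)\Big).
\end{equation}

Give the gaps $\gap d\in W$ independent uniform labels $\theta_d\in[0,1]$, and process them in decreasing order of label. At each gap, choose an edge of $E(W)$ that contains it and is disjoint from the earlier choices, with probability proportional to $q$. Abort if there is no such edge.

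Fix $M$. Let $Q_d$ be the total weight of the edges through $\gap d$ that avoid all members of $M$ whose gaps are processed earlier. By Jensen's inequality, the procedure outputs $M$ with probability
$$q(M)\,\mathbb E\prod_dQ_d^{-1}\ge q(M)\exp\Big(-\sum_d\mathbb E\ln Q_d\Big).$$

Call an edge \emph{bad} if it shares at least two vertices with some member of $M$. By (H1) there are $O(k)$ bad edges, of total weight $O(1)$. Any other edge through $\gap d$ has its points in $n$ different members of $M$, none of which contains $\gap d$. Given $\theta_d$, it is therefore counted in $Q_d$ with probability $\theta_d^n$. The total weight of $E(W)$ is $(Z+o(1))k$, where $Z=\iint_\Omega\exp G_{f,g}$. Use the concavity of the logarithm, first conditionally on $\theta_d$ and then in averaging over $d$. This gives
$$\sum_d\mathbb E\ln Q_d\le k_1\int_0^1\ln\big(\theta^nZ+o(1)\big)\,d\theta=(\ln Z-n+o(1))k\le(Z-n-1+o(1))k.$$
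The probabilities of all outputs sum to at most $1$. With \eqref{eq}, this yields
$$\ln\Phi\le k_1\ln k+(J(f,g)-n-1+o(1))k.$$
Comparison with \eqref{elow} shows that $J$ is bounded below, so $c_n>0$. Taking the infimum over $f$ and $g$ proves \eqref{ePhi}, and with it Theorem \ref{tcount}. \hfill$\Box$

\section{Concluding remarks and open problems}\label{send}

\subsection{The Langford constant}
Let $n=2$. The choice $f=0$, $g(t)=-\ln(2-t)$ gives $J=2\ln2$, so $c_2\le4/\mathrm e^3$. At this pair, the derivative of $J$ in the direction of a continuous function $f$ is $\int_0^2f(y)(\mu(y)-1)\,dy$, where
$$\mu(y)=\int_0^{\min\{1,y\}}\frac{dt}{2-t}+\int_0^{\min\{1,2-y\}}\frac{dt}{2-t}.$$
The function $\mu$ is continuous and $\mu(0)=\ln2\ne1$. Hence the pair is not a minimizer, and $c_2<4/\mathrm e^3$. We do not know a closed form for $c_2$.

\subsection{Cyclic packings and completions}
It is shown in \cite{ADGP} that almost all of the progressions with differences in $[k]$ can be packed into $\Z_{nk}$. A packing of all of them would make the constant $k$ a profile of $[k]$. By Lemma \ref{ladm} and Theorem \ref{tmain}, for large $k$ this is possible exactly under the condition in Theorem \ref{tmain}(a).

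Theorem \ref{tgen} also has a completion property as a special case. If $[k]$ is admissible and $k$ is large, then any family of at most $\epsilon_0k/(n+1)$ disjoint $n$-term progressions in $[nk]$, with distinct differences from $[k]$, extends to a $[k]$-tiling.

\subsection{Conjectures}
Our theorems concern large $k$, and we have not estimated the thresholds. Some restriction is needed, since $M_n(n)$ has order $n^3/\ln n$ \cite{ADGP}; see \cite{HLZ} for further results when $k\le n$. Heuristically, there are roughly $(nk)^k$ ways to place the progressions, and a placement should be a tiling with probability $\exp(-\Theta(nk))$. This suggests the following.

\begin{conjecture}
There is an absolute constant $C$ such that $M_k(n)=nk+h_n(k)$ whenever $k\ge C^n$.
\end{conjecture}

Theorem \ref{tmain} covers the differences $a+1,\ldots,a+k$ when $a\le\epsilon k$, while the longest progression fits in $[nk]$ as long as $a<k/(n-1)$. It would be interesting to find, for each $n\ge3$, the true range of $a/k$ in which admissibility suffices.

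\end{document}
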